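\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RCF}{{\rm RCF}}
\newcommand{\Fin}{{\rm Fin}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LSp}{LSpec}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Degree Spectra of Ordered and Real Closed Fields]{On the Degree Spectra of Ordered and Real Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

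\maketitle {\small
\begin{quote}
\noindent{\sc Abstract. }
We determine which classes of Turing degrees are spectra of real closed fields. They are exactly the limit spectra of graphs whose edges are coloured by sets of natural numbers. In particular, the jump preimage of every spectrum is the spectrum of a real closed field. On the other hand, a real closed field with a copy in every nonzero $\Delta^0_2$ degree has a computable copy. So real closed fields are not complete for degree spectra, which settles a problem recorded by Miller and Ocasio Gonz\'alez. We also describe the spectra of archimedean real closed fields, give a criterion of their computable presentability in terms of transcendence measures, and prove that ordered fields realise all spectra.
\end{quote}
}

\section{Introduction}

\noindent The difficulty of presenting a countable structure is measured by its degree spectrum, the class of degrees that compute a copy of it. For some classical classes the possible spectra are known. Graphs realise all spectra \cite{HKSS} and so do fields \cite{MPSS}, while differentially closed fields of characteristic $0$ realise exactly the jump preimages of the spectra of graphs \cite{MM}.

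\noindent For ordered fields much less has been known. The spectrum of the field of computable reals consists of the high degrees \cite{KKspec,DGM}. Korovina and Kudinov \cite{KK} proved that natural fields of subrecursive reals have no computable copies, and gave a criterion of computability for an archimedean field supplied with a numbering in which the operations are computable. Ocasio Gonz\'alez \cite{Ocasio} realised by real closed fields the jump preimages of the spectra of linear orders. Miller and Ocasio Gonz\'alez \cite{MO} characterised the oracles that present a given archimedean real closed field through enumerations of transcendence bases, and found further examples. They recorded as open whether real closed fields realise all spectra, and left aside the spectra of ordered fields.

\noindent We describe the spectra of both classes. Our main result is that the spectra of real closed fields, archimedean or not, are exactly the \emph{limit spectra} of coloured graphs. Here a colour is a subset of $\omega$. An oracle $X$ is in the limit spectrum if $X$ computes a list containing the colours and $X'$ computes the graph together with the positions of its colours in the list. Finitely many computable colours give all jump preimages of spectra.

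\noindent The problem from \cite{MO} has a negative answer in a strong form. There are two low sets such that any real closed field presentable in each of them has a computable copy. So the class of nonzero degrees, which is a spectrum \cite{Slaman,Wehner} and was recently realised by a torsion-free abelian group \cite{CHT}, is not the spectrum of a real closed field. Even the weaker phenomenon found for linear orders in \cite{Miller01}, with copies in exactly the nonzero degrees among the $\Delta^0_2$ degrees, is impossible. Real closedness is the only obstacle, for we prove that ordered fields realise every spectrum.

\noindent The upper bound on spectra comes from the method of strong jump inversion \cite{SJI}. To show that it is exact we code a coloured graph by formal exponentials of infinitesimals, and use Ax's theorem \cite{Ax} to find all exponentials in the resulting field.

\smallskip
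The plan is the following.

\noindent Section~\ref{prelim} fixes notation and collects the tools.

\noindent In Section~\ref{criterion} we give a criterion of computable presentability for arbitrary real closed fields.

\noindent In Section~\ref{arch} we specialise it to archimedean fields and describe their spectra (Theorems~\ref{th_arch} and~\ref{th_archspec}).

\noindent In Sections~\ref{fields} and~\ref{main} we construct the coding fields and prove the main result, Theorem~\ref{th_main}.

\noindent In Section~\ref{without} we show that the nonzero degrees are not the spectrum of a real closed field (Theorem~\ref{th_generic}).

\noindent In Section~\ref{ordered} we treat ordered fields that are not real closed (Theorem~\ref{th_ordered}).

\section{Preliminaries}\label{prelim}

Our references are \cite{Soare} for recursion theory, \cite{EG} for computable models and \cite{Kuhlmann} for Hahn fields. Structures whose presentations we discuss are countable. By $\Spec(\mathcal A)$ we denote the class of degrees that compute a copy of $\mathcal A$. For an ordered field this is also the class of degrees of its copies \cite{Knight}. The spectrum of any structure in a computable signature is the spectrum of a symmetric irreflexive graph \cite{HKSS}. The family of finite subsets of $\omega$ is $\Fin$. If an element $w$ of an ordered field is bounded in absolute value by an integer, $\st(w)\in\R$ is its standard part.

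\subsection{Types and Terms}
The theory $\RCF$ of real closed ordered fields is complete and decidable, and eliminates quantifiers effectively. For a tuple $\bar a$ of length $k\geq1$ from a real closed field $R$, we let $\tp(\bar a)\subseteq\omega$ be the set of codes of the formulas in the free variables $x_0,\dots,x_{k-1}$ that are true of $\bar a$. It is uniformly computable from the signs of the values $P(\bar a)$, $P\in\Z[\bar x]$. The family of all these types is $\Tp(R)$.

By a \emph{term} we mean a total function definable in $\RCF$ without parameters. The values of terms on a set $B\subseteq R$ form the least real closed subfield containing $B$, and we say that $B$ \emph{generates} this subfield. The theory has definable Skolem functions \cite{vdD}: for every formula $\theta(\bar x,\bar y)$ there are terms $\bar f(\bar x)$ with
\[
\RCF\vdash \exists\bar y\,\theta(\bar x,\bar y)\leftrightarrow\theta(\bar x,\bar f(\bar x)).
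\]
By decidability such terms can be found effectively.

\subsection{Indexable Sequences}
A sequence of sets $(A_n)$ is \emph{$X$-computable} if the relation $x\in A_n$ is. We say that $X$ \emph{lists} a family $S$ if $S=\{A_n\mid n\in\omega\}$ for such a sequence.

\begin{definition}
A sequence of sets $(Y_m)$ is \emph{$X$-indexable} if there are an $X$-computable sequence $(A_n)$ and an $X'$-computable function $i$ such that $Y_m=A_{i(m)}$ for all $m$.
\end{definition}

We use the same word for double sequences. The sequence $(A_n)$ may contain sets that are not among the $Y_m$. Since $X'$ decides whether $A_n=A_k$, we may assume that $i(m)$ is the least index of $Y_m$.

\begin{lemma}\label{lem_list}
If $(Y_m)$ is $X$-indexable and $S=\{Y_m\mid m\in\omega\}$ contains $\Fin$, then $X$ lists $S$.
\end{lemma}
\begin{proof}
Let $i(m)=\lim_s i(m,s)$ with $i(m,s)$ computable in $X$. Put $x\in B_{m,s}$ if $x\in A_{i(m,s)}$ and $i(m,t)=i(m,s)$ whenever $s\leq t\leq x$. Each $B_{m,s}$ is finite or equal to $Y_m$, and it equals $Y_m$ for large $s$.
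\end{proof}

\subsection{Independent Reals}
The next lemma is an effective form of a classical fact due to von Neumann. Such sets are used for coding in \cite{Ocasio}.

\begin{lemma}\label{lem_cantor}
There is a computable family of closed rational intervals $I_\tau\subseteq[\frac18,\frac14]$, $\tau\in2^{<\omega}$, of length at most $2^{-|\tau|}$, such that $I_{\tau0}$ and $I_{\tau1}$ are disjoint subintervals of $I_\tau$ and the numbers $r_A\in\bigcap_s I_{A\upharpoonright s}$, $A\subseteq\omega$, are algebraically independent.
\end{lemma}
\begin{proof}
To define level $s$, choose two distinct rational points inside each interval of level $s-1$ so that none of the first $s$ nonzero integer polynomials vanishes on a tuple of distinct chosen points. This excludes only finitely many hypersurfaces. Then surround the points by intervals so small that the polynomials have no zeros on the corresponding products.
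\end{proof}

Put $C=\{r_A\mid A\subseteq\omega\}$. An element $w$ of an ordered field is \emph{near $C$} if for every $s$ it is within $2^{-s}$ of some $I_\tau$ with $|\tau|=s$. Equivalently, $\st(w)$ exists and lies in $C$. In an $X$-computable field this is a $\Pi^0_1(X)$ condition.

With any element $w$ we associate a set $\delta(w)$. The midpoints of the gaps between the intervals of level $s+1$ cut the field into half-open pieces, each containing one $I_\tau$. We put $s\in\delta(w)$ if $\tau(s)=1$ for the piece that contains $w$. In an $X$-computable field the sets $\delta(w)$ form an $X$-computable sequence, and
\[
\st(w)=r_A\ \Longrightarrow\ \delta(w)=A .
\]

\subsection{Ax's Theorem}
We use the following case of \cite[Theorem 3]{Ax}. Let $(L,\partial)$ be a differential field of characteristic $0$ with field of constants $K$. Let $z_1,\dots,z_m\in L$, $m\geq1$, be $\Q$-linearly independent modulo $K$, and let $y_1,\dots,y_m\in L\setminus\{0\}$ satisfy $\partial y_i=y_i\,\partial z_i$. Then $K(\bar z,\bar y)$ has transcendence degree at least $m+1$ over $K$.

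\section{A Criterion for Real Closed Fields}\label{criterion}

The theorem of this section is a relativised variant of \cite[Theorem 2.5]{SJI}, with Skolem functions supplying what is called there effective type completion. We give a direct proof.

\begin{theorem}\label{th_crit}
A set $X$ computes a copy of a real closed field $R$ if and only if $R$ is generated by a sequence $a_0,a_1,\dots$ such that the sequence of types $p_n=\tp(a_0,\dots,a_{n-1})$, $n\geq1$, is $X$-indexable.
\end{theorem}
\begin{proof}
For the claim $\rightarrow$ take all elements of the copy.

For the claim $\leftarrow$ let $p_n=A_{i(n)}$ and $i(n)=\lim_s i(n,s)$, where $(A_n)$ and $i(n,s)$ are $X$-computable. We add constants $c_0,c_1,\dots$ to the language. After step $s$ we have a sentence $\gamma_s$ in $c_0,\dots,c_{s-1}$, consistent with $\RCF$, and a list $b_0,\dots,b_{l-1}$ of some of these constants in increasing order of subscripts. We call them marked.

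For a sentence $\gamma$ and $n\leq l$, let $\gamma^{(n)}$ be obtained by replacing $b_j$ with $x_j$ for $j<n$ and quantifying all other constants existentially. During step $s+1$ the \emph{rank} of $\gamma$ is the largest $m$, not exceeding the current length of the list, such that $\gamma^{(n)}\in A_{i(n,s)}$ for $1\leq n\leq m$.

\smallskip
\noindent{\bf Step 0.} The sentence $\gamma_0$ is $0=0$ and the list is empty.

\noindent{\bf Step $s+1$.}
\begin{enumerate}
\item[(a)] Let $m$ be the rank of $\gamma_s$. Find Skolem terms $f_j(x_0,\dots,x_{m-1})$ for the variables $x_j$, $m\leq j<l$, of $\gamma_s^{(l)}$. Put
\[
\eta=\gamma_s\wedge\bigwedge_{m\leq j<l}b_j=f_j(b_0,\dots,b_{m-1})
\]
and remove $b_m,\dots,b_{l-1}$ from the list.
\item[(b)] Mark $c_s$ as the new $b_m$.
\item[(c)] Let $\psi$ be the first sentence in $c_0,\dots,c_s$ not treated before. Among those of $\eta\wedge\psi$ and $\eta\wedge\neg\psi$ that are consistent with $\RCF$, take one of the largest rank as $\gamma_{s+1}$.
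\end{enumerate}

By the choice of the $f_j$, the formula $\eta^{(n)}$ is equivalent to $\gamma_s^{(n)}$ for $n\leq m$. In particular $\eta$ is consistent. After (b) the formula $\eta^{(m+1)}$ is equivalent to $\eta^{(m)}$, since $c_s$ does not occur in $\eta$.

We show by induction on $n$ that from some step on $b_0,\dots,b_{n-1}$ are marked, do not change, and $\gamma_s^{(n)}\in p_n$. For $n=0$ we read this as consistency. Suppose that it holds for $n$ when $s\geq s_0$, and that $i(k,s)=i(k)$ for $k\leq n+1$ and $s\geq s_0$. Note that $\gamma^{(n)}\in p_n$ implies $\gamma^{(k)}\in p_k$ for $k\leq n$. So $m\geq n$ at every step $s+1>s_0$. By the previous paragraph $\eta^{(n+1)}\in p_{n+1}$ after (b), both when $m=n$ and when $m>n$. This formula is equivalent to $(\eta\wedge\psi)^{(n+1)}\vee(\eta\wedge\neg\psi)^{(n+1)}$. Hence one of the two candidates is consistent and has rank at least $n+1$, and so $\gamma_{s+1}^{(n+1)}\in p_{n+1}$. At all later steps $m\geq n+1$, and $b_n$ is never removed.

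Now let $b_n$ denote the final values. The theory $T=\RCF\cup\{\gamma_s\mid s\in\omega\}$ is complete and $X$-decidable. In a model of $T$ take the real closed subfield $M$ generated by the constants. Its elements are values of terms on the constants, so $X$ computes a copy of $M$. Each $c_s$ is either one of the final $b_n$ or is equated in (a) to a term in earlier constants. Hence the $b_n$ generate $M$. If $M\models\varphi(b_0,\dots,b_{n-1})$, then $\gamma_s^{(n)}$ implies $\varphi$ for large $s$, so $\varphi\in p_n$. Therefore $b_n\mapsto a_n$ extends to an isomorphism of $M$ onto $R$.
\end{proof}

\begin{corollary}\label{cor_low}
A real closed field $R$ has a computable copy if and only if it has a low copy and all members of $\Tp(R)$ occur in one computable sequence of sets.
\end{corollary}
\begin{proof}
Necessity is clear. Given such a sequence $(B_n)$ and a tuple $\bar a$ from a low copy, $\emptyset'$ finds $n$ with $\tp(\bar a)=B_n$. Apply Theorem~\ref{th_crit} with $X=\emptyset$.
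\end{proof}

\section{Archimedean Fields and Transcendence Measures}\label{arch}

We identify archimedean fields with subfields of $\R$. The \emph{size} of an integer polynomial is the maximum of its degree and the absolute values of its coefficients.

\begin{definition}
A function $g:\omega\to\omega$ is a \emph{transcendence measure} for a field $F\subseteq\R$ if for every algebraically independent tuple $\bar a$ from $F$ there is $N$ such that
\begin{equation}\label{eq_measure}
|P(\bar a)|\geq2^{-g(n)}\quad\mbox{for all $n\geq N$ and all nonzero $P\in\Z[\bar x]$ of size at most $n$.}
\end{equation}
\end{definition}

No effective bound on $N$ is required.

\begin{theorem}\label{th_arch}
For a real closed field $F\subseteq\R$ and a set $X$ the following are equivalent.
\begin{enumerate}
\item $X$ computes a copy of $F$.
\item $X$ lists $\Tp(F)$.
\item $X$ lists $\Tp(F)\cup\Fin$.
\item $F$ is the range of an $X$-computable sequence of reals, and $X$ computes a transcendence measure for $F$.
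\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1)\to2)\to3)$ are clear.

\noindent $3)\to1)$. Let $(A_n)$ be the list. Given $n$ and $k$, the oracle $X'$ decides whether $A_n$ is a complete $k$-type. A finite set is not one, so each such $A_n$ is realised in $F$. It is realised by exactly one tuple, since $F$ is archimedean. Let $X'$ enumerate the indices of the $1$-types, and let $a_0,a_1,\dots$ be their realisations. Then $X'$ can search for an index of a $k$-type whose restrictions to the single variables are the types of $a_0,\dots,a_{k-1}$. This is an index of $\tp(a_0,\dots,a_{k-1})$, and Theorem~\ref{th_crit} applies.

\noindent $1)\to4)$. Comparison with rationals gives the sequence. Consider the finitely many nonzero values $|P(\bar a)|$, where $P$ has size at most $n$ and $\bar a$ is a tuple of length at most $n$ from the first $n$ elements of the copy. Let $g(n)$ be least such that $2^{-g(n)}$ is below all of them.

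\noindent $4)\to1)$. Let $(\xi_n)$ be the sequence. For a tuple $\bar a$ of its members and a number $N$, condition \eqref{eq_measure} is $\Pi^0_1(X)$. It holds for some $N$ exactly when $\bar a$ is independent. Dependence is also $\Sigma^0_2(X)$. So $X'$ decides independence and finds $N$ for independent tuples. Put $a_n=\xi_n$ if $\xi_n$ is transcendental over $\Q(a_0,\dots,a_{n-1})$, and $a_n=0$ otherwise. These elements generate $F$.

Given the positions of the nonzero elements among $a_0,\dots,a_{k-1}$ and a number $N$ for them, $X$ finds the sign of $P(a_0,\dots,a_{k-1})$ as follows. Substitute the zeros. If the resulting polynomial is nonzero and has size $m$, evaluate it with error less than $2^{-g(\max(m,N))}$ and output the sign of the approximation. This procedure halts whether or not the supplied data are correct. By quantifier elimination we get an $X$-computable sequence of sets indexed by the possible data, and $X'$ finds correct data. Theorem~\ref{th_crit} applies again.
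\end{proof}

In contrast with the criterion of \cite{KK}, no numbering with computable operations is assumed here. The equivalence of (1) and (2) can also be derived from the Goncharov--Peretyat'kin criterion for homogeneous models, see \cite{EG}. Condition (4) is related to \cite[Theorem 4.1]{MO}. It replaces the $X'$-decidability of algebraic dependence required there by a growth condition that refers to no enumeration.

\begin{remark}
Condition (4) explains the negative results of \cite{KK} for fields. Given a computable $g$, choose $0<n_0<n_1<\cdots$ with $n_{k+1}>(k+1)n_k+g(2^{n_k})+1$ so that membership of $n$ in this sequence is decidable in time polynomial in $n$. Then $\xi=\sum_k2^{-n_k}$ is a polynomial time computable Liouville number, and $2^{n_k}\xi$ is closer than $2^{-g(2^{n_k})}$ to an integer. So $g$ is not a transcendence measure for any field containing $\xi$.
\end{remark}

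\begin{theorem}\label{th_archspec}
The spectra of archimedean real closed fields are exactly the classes $\{\deg X\mid X\mbox{ lists }S\}$, where $S$ is a countable family of sets containing $\Fin$.
\end{theorem}
\begin{proof}
One inclusion is given by condition (3) above. For the other let $F\subseteq\R$ be the real closed field generated by $\{r_A\mid A\in S\}$. By Lemma~\ref{lem_cantor}, $F\cap C$ is this set of generators. In an $X$-computable copy, $X'$ enumerates the elements $w$ near $C$. The corresponding sets $\delta(w)$ form an $X$-indexable sequence with range $S$. By Lemma~\ref{lem_list}, $X$ lists $S$.

Conversely, let $(A_n)$ be an $X$-computable list of $S$. Given $k$ and $b$, replace each of $A_0,\dots,A_{k-1}$ by the first of these sets that agrees with it below $b$. The equalities among the resulting sets are known, and distinct sets give independent reals. So $X$ computes the type of the corresponding tuple of reals, uniformly in $k$ and $b$. The oracle $X'$ finds $b$ for which no set is changed. By Theorem~\ref{th_crit}, $X$ computes a copy of $F$.
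\end{proof}

\section{Fields with Few Exponentials}\label{fields}

Let $\Gamma=\bigoplus_{u\in\Q}\Q e_u$, where the sign of a nonzero element is the sign of its coefficient at the largest $u$ in its support. Let $H=\R((\Gamma))$ be the Hahn field, which is real closed. For $x\neq0$ we write $\val x$ for the least exponent of $x$. We write $t_u$ for the monomial with exponent $e_u$. If $x$ is a nonzero infinitesimal, that is, $\val x>0$, then its \emph{level} $\lev x$ is the largest $u$ in the support of $\val x$. For nonzero infinitesimals we have
\begin{equation}\label{eq_level}
\lev x<\lev y\ \leftrightarrow\ (\forall n)\,|y|<|x|^n .
\end{equation}
Levels are the usual means of coding a linear order in a real closed field \cite{Calvert,Ocasio}. We are going to attach a real number to each pair of levels.

For infinitesimal $z$ the sum $\exp z=\sum_kz^k/k!$ exists in $H$, and $\exp(z+z')=\exp z\cdot\exp z'$. Let $\rho$ be any function that assigns a number $\rho_{uv}\in C$ to each pair of rationals $u<v$.

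\begin{definition}
$R_\rho$ is the real closed subfield of $H$ generated by the elements
\[
t_u,\qquad \rho_{uv},\qquad \exp(t_ut_v),\qquad\exp(\rho_{uv}t_ut_v)\qquad(u<v).
\]
We call them the standard generators.
\end{definition}

Fix a finite set $U=\{u_1<\dots<u_n\}\subseteq\Q$. For $1\leq j\leq n$ put
\begin{align*}
&E_j=\{t_{u_i}t_{u_j},\ \rho_{u_iu_j}t_{u_i}t_{u_j}\mid i<j\},\\
&\Lambda_0=\Q[\rho_{uv}\mid u<v\mbox{ in }U],\qquad
\Lambda_j=\Lambda_{j-1}[t_{u_j},\ \exp z\mid z\in E_j].
\end{align*}
Let $K_j$ be the real closed subfield generated by $\Lambda_j$, and let $\Gamma_j$ be the span of $e_{u_1},\dots,e_{u_j}$. Then $K_j\subseteq\R((\Gamma_j))$, and $R_\rho$ is the directed union of the fields $K_n$ over all $U$.

Every positive multiple of $e_{u_j}$ exceeds $\Gamma_{j-1}$. Hence the field $L_j$ of Puiseux series in $t_{u_j}$ over $K_{j-1}$ is naturally an ordered subfield of $\R((\Gamma_j))$, in which a series has the sign of its first nonzero coefficient. If $z\in L_j$ has positive order in $t_{u_j}$, then $\exp z$ is the usual formal exponential and lies in $L_j$. Since $L_j$ is real closed, it follows that
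\begin{equation}\label{eq_puiseux}
K_j\subseteq L_j .
\end{equation}

\begin{lemma}\label{lem_ax}
\begin{enumerate}
\item The elements $t_{u_j}$ and $\exp z$, $z\in E_j$, are algebraically independent over $K_{j-1}$.
\item If $z\in K_j$ has positive order in $t_{u_j}$ and $\exp z\in K_j$, then $z$ is in the $\Q$-span of $E_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivation $d/dt_{u_j}$ of $L_j$ has field of constants $K_{j-1}$. The $m=2(j-1)$ elements of $E_j$ are $\Q$-linearly independent modulo $K_{j-1}$, because the $t_{u_i}$ are linearly independent over $\R$ and the $\rho_{uv}$ are irrational. They lie in $K_{j-1}(t_{u_j})$. So (1) follows from Ax's theorem, the case $m=0$ being trivial.

The transcendence degree of $K_j$ over $K_{j-1}$ is $m+1$. If $z$ is as in (2), then by Ax's theorem the $m$ elements of $E_j$ together with $z$ are linearly dependent modulo $K_{j-1}$. So $z$ is a rational combination of $E_j$ plus an element of $K_{j-1}$. The latter is $0$ since $z$ has positive order.
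\end{proof}

The first part of the lemma lets us compute types.

\begin{lemma}\label{lem_types}
There is an algorithm, the same for all $\rho$, that computes the type of the tuple of standard generators with subscripts in $U$ from the following data: the set $U$, the equalities that hold among the numbers $\rho_{uv}$ with $u<v$ in $U$, and oracles for the corresponding sets $\delta(\rho_{uv})$.
\end{lemma}
\begin{proof}
Identify the equal numbers $\rho_{uv}$. By Lemmas~\ref{lem_cantor} and~\ref{lem_ax}(1), each $\Lambda_j$ is then a polynomial ring over $\Q$ in its generators. So we can test whether an element is $0$.

We find the sign of a nonzero $f\in\Lambda_j$ by recursion on $j$. For $j=0$ we approximate the real number $f$ until its sign is seen. For $j>0$ we expand $f$ as a power series in $t_{u_j}$. Its coefficients are elements of $\Lambda_{j-1}$ that can be computed one by one. Some coefficient is nonzero, and the first such coefficient has the sign of $f$.
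\end{proof}

The second part lets us recover $\rho$ from the ordered field. The function $\exp$ is not part of its structure, so we use the following substitute. Let $\Exp(z,y)$ say that $z$ is a nonzero infinitesimal and
\[
(\forall n\geq1)\ \Big|y-\sum_{k\leq n}\frac{z^k}{k!}\Big|<|z|^n .
\]
In an $X$-computable field this relation is $\Pi^0_1(X)$. In $H$ we have $\Exp(z,\exp z)$ for every nonzero infinitesimal $z$.

\begin{proposition}\label{prop_exp}
Suppose $R_\rho\models\Exp(z,y)$ and $\lev z=v$. Then the leading term of $z$ is $(p+q\rho_{uv})\,t_ut_v$ for some $u<v$ and some rationals $p,q$, not both zero.
\end{proposition}
\begin{proof}
Choose $U$ with $z,y\in K_n$. Then $v=u_j$ for some $j$ and $\val z\in\Gamma_j$. Also $\val y=0$. Call $x\in H$ negligible if $x=0$ or $\val x$ exceeds all elements of $\Gamma_j$. The negligible elements form an additive group.

Suppose $l>j$, $x\in K_l$ and $\val x\in\Gamma_j$. By \eqref{eq_puiseux}, $x$ is a Puiseux series in $t_{u_l}$, and its order is $0$. Its constant term lies in $K_{l-1}$, has the same valuation as $x$, and differs from $x$ by a negligible element. Applying this for $l=n,\dots,j+1$ we get $\tilde z,\tilde y\in K_j$ such that $z-\tilde z$ and $y-\tilde y$ are negligible and $\val\tilde z=\val z$. In particular $\tilde z$ has positive order in $t_v$.

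We have $|y-\exp z|<2|z|^k$ for all $k\geq1$, and the multiples of $\val z$ are cofinal in $\Gamma_j$. So $y-\exp z$ is negligible. So is
\[
\exp z-\exp\tilde z=\exp\tilde z\cdot\big(\exp(z-\tilde z)-1\big).
\]
Hence $\tilde y-\exp\tilde z$ is negligible. It lies in $\R((\Gamma_j))$, so it is $0$. By Lemma~\ref{lem_ax}(2),
\[
\tilde z=\sum_{i<j}(p_i+q_i\rho_{u_iv})\,t_{u_i}t_v
\]
with rational $p_i,q_i$. The nonzero summand with the least $i$ is the leading term of $\tilde z$, and hence of $z$.
\end{proof}

\section{Coloured Graphs vs. Real Closed Fields}\label{main}

\begin{definition}
A \emph{coloured graph} is a pair $\G=(V,\lambda)$, where $V$ is a nonempty countable set and $\lambda$ assigns a subset of $\omega$ to each pair in $V^2$. Its \emph{limit spectrum} $\LSp(\G)$ consists of the degrees of those $X$ for which there is a surjection $\nu:\omega\to V$ such that the double sequence $\lambda(\nu(m),\nu(n))$ is $X$-indexable.
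\end{definition}

\begin{theorem}\label{th_main}
\begin{enumerate}
\item A class of degrees is the spectrum of a real closed field if and only if it is the limit spectrum of a coloured graph.
\item A class of degrees is the spectrum of a real closed field whose types all occur in one computable sequence if and only if it has the form $\{\mathbf d\mid\mathbf d'\in\Spec(G)\}$ for a graph $G$.
\end{enumerate}
\end{theorem}

Part (1) is the conjunction of the next two propositions.

\begin{proposition}\label{prop_graph}
For every real closed field $R$ there is a coloured graph $\G$ with $\LSp(\G)=\Spec(R)$.
\end{proposition}
\begin{proof}
Let $V$ be the set of nonempty tuples from $R$ and $\lambda(\bar a,\bar b)=\tp(\bar a\bar b)$. Clearly $\Spec(R)\subseteq\LSp(\G)$.

Let $\nu$ witness that $\deg X\in\LSp(\G)$. From the colours $X'$ finds the length of each $\nu(m)$ and decides equality between entries of $\nu(m)$ and $\nu(n)$. So $X'$ finds $m_k$ such that $\nu(m_k)$ is the concatenation of $\nu(0),\dots,\nu(k)$. Let $a_0,a_1,\dots$ be the concatenation of all $\nu(k)$. Then $\tp(a_0,\dots,a_{k-1})$ is the restriction of $\lambda(\nu(m_k),\nu(m_k))$ to the first $k$ variables. These types form an $X$-indexable sequence, and Theorem~\ref{th_crit} applies.
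\end{proof}

\begin{proposition}\label{prop_field}
For every coloured graph $\G$ there is a real closed field $R$ with $\Spec(R)=\LSp(\G)$. If $\G$ has finitely many colours and they are computable, then all members of $\Tp(R)$ occur in one computable sequence.
\end{proposition}
\begin{proof}
For $\alpha,\beta\in V$ let $\mu(\alpha,\beta)$ be the join of the three sets $\lambda(\alpha,\beta)$, $\lambda(\beta,\alpha)$ and $\lambda(\alpha,\alpha)$. Take a map $c:\Q\to V$ such that $c^{-1}(\alpha)$ is dense for every $\alpha\in V$, and put
\[
\rho_{uv}=r_{\mu(c(u),c(v))},\qquad R=R_\rho .
\]
By back and forth, any two such maps $c$ differ by an order automorphism of $\Q$. It induces an automorphism of $H$ that fixes $\R$, commutes with $\exp$, and carries one set of standard generators onto the other. So the isomorphism type of $R$ does not depend on $c$.

\smallskip
\noindent{\bf From the graph to the field.}
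Let $\nu$ witness that $\deg X\in\LSp(\G)$. We may take $c=\nu\circ c_0$, where $c_0:\Q\to\omega$ is computable and every number has a dense preimage. Then $\mu(c(u),c(v))=A_{i(u,v)}$, where $(A_n)$ is $X$-computable, $i$ is $X'$-computable, and $i(u,v)$ is always the least index.

Enumerate the names of the standard generators computably, and let $a_0,a_1,\dots$ be the generators in this order. A \emph{description} is a tuple $(k,U,h,b)$ such that
\begin{itemize}
\item $U\subseteq\Q$ is finite and contains the subscripts in the first $k$ names;
\item $h$ assigns a natural number to each pair $u<v$ from $U$;
\item if $m\neq n$ are values of $h$, then $A_m$ and $A_n$ differ below $b$.
\end{itemize}
The set of descriptions is $X$-computable. Given a description, consider any $\rho'$ with $\rho'_{uv}=r_{A_{h(u,v)}}$ on $U$. The equalities among these numbers are exactly the equalities among the values of $h$. By Lemma~\ref{lem_types}, $X$ uniformly computes the type of the first $k$ standard generators of $R_{\rho'}$. We obtain an $X$-computable sequence of sets indexed by descriptions.

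Given $k$, the oracle $X'$ finds a description in which $h$ is a restriction of $i$. Its set is $\tp(a_0,\dots,a_{k-1})$. By Theorem~\ref{th_crit}, $X$ computes a copy of $R$.

If there are finitely many colours, all computable, then $(A_n)$ can be chosen computable, and so the sequence indexed by descriptions is computable. Every tuple from $R$ is the value of a tuple of terms on some $(a_0,\dots,a_{k-1})$. Adding the tuple of terms to the description, we get a computable sequence that contains all members of $\Tp(R)$.

\smallskip
\noindent{\bf From the field to the graph.}
Take an $X$-computable copy of $R$ and identify it with $R$. The oracle $X'$ enumerates the nonzero infinitesimals $\varepsilon_0,\varepsilon_1,\dots$ and, by \eqref{eq_level}, compares their levels. The map $\nu(n)=c(\lev\varepsilon_n)$ is onto $V$.

Given infinitesimals of levels $u<v$, let $X'$ search for elements $z_i,y_i$, $i=0,1,2$, such that
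\begin{itemize}
\item $\Exp(z_i,y_i)$ holds and $\lev z_i=v$ for each $i$;
\item $z_1/z_0$ is an infinitesimal of level $u$;
\item $w=z_2/z_1$ is near $C$.
\end{itemize}
The search succeeds, as one can take $z_0=t_{u'}t_v$ with $u'<u$, $z_1=t_ut_v$, $z_2=\rho_{uv}t_ut_v$ and $y_i=\exp z_i$.

Consider any outcome of the search. By Proposition~\ref{prop_exp}, the leading term of $z_i$ is $(p_i+q_i\rho_{u^{(i)}v})\,t_{u^{(i)}}t_v$ for some $u^{(i)}<v$. Since $\val(z_1/z_0)=e_{u^{(1)}}-e_{u^{(0)}}$ is positive, we have $u^{(1)}>u^{(0)}$, and then $u^{(1)}=\lev(z_1/z_0)=u$. Since $w$ has a nonzero standard part, $u^{(2)}=u$ as well. Therefore
\[
\st(w)=\frac{p_2+q_2\rho_{uv}}{p_1+q_1\rho_{uv}}\in C\cap\Q(\rho_{uv})=\{\rho_{uv}\},
\]
where the last equality holds by Lemma~\ref{lem_cantor}. Thus $\delta(w)=\mu(c(u),c(v))$.

The three components of the sets $\delta(w)$, $w\in R$, form an $X$-computable sequence. We have just seen how $X'$ finds $\lambda(\nu(m),\nu(n))$ in it when $\varepsilon_m$ and $\varepsilon_n$ have different levels. If the levels are equal, $X'$ takes any infinitesimal of greater level and uses the third component. So $\deg X\in\LSp(\G)$.
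\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}(2)]
Given a graph $G$, colour a pair of vertices by $\{0\}$, $\{1\}$ or $\{2\}$ according as they are equal, adjacent or neither. The limit spectrum of this coloured graph is $\{\mathbf d\mid\mathbf d'\in\Spec(G)\}$, and Proposition~\ref{prop_field} gives the field.

Conversely, let a computable sequence $(B_n)$ contain all members of $\Tp(R)$. Let $R^*$ be the expansion of $R$ by the $k$-ary predicates $\tp(\bar x)=B_n$, for all $k\geq 1$ and $n$. If $X$ computes a copy of $R$, these predicates are uniformly $\Pi^0_1(X)$ in it, so $X'$ computes a copy of $R^*$. If $X'$ computes a copy of $R^*$, it finds an index for the type of any tuple, and $X$ computes a copy of $R$ by Theorem~\ref{th_crit}. It remains to take a graph $G$ with $\Spec(G)=\Spec(R^*)$.
\end{proof}

\begin{corollary}
For every structure $\mathcal A$ in a computable signature, $\{\mathbf d\mid\mathbf d'\in\Spec(\mathcal A)\}$ is the spectrum of a real closed field.
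\end{corollary}

By \cite{MM}, this includes all spectra of differentially closed fields of characteristic $0$.

\section{Spectra without Real Closed Fields}\label{without}

A set $Z$ is $1$-generic if for every c.e. set $W$ of binary strings some initial segment of $Z$ either belongs to $W$ or has no extension in $W$. We use the following standard facts, see \cite{Jockusch}. There is a $1$-generic set below $\emptyset'$, and every such set is low. If $Z_0\oplus Z_1$ is $1$-generic, then $Z_0$ and $Z_1$ are $1$-generic, hence noncomputable, and every set computable in both is computable.

\begin{theorem}\label{th_generic}
Let $Z_0\oplus Z_1\leq_T\emptyset'$ be $1$-generic. If a real closed field has a $Z_0$-computable copy and a $Z_1$-computable copy, then it has a computable copy.
\end{theorem}

The proof rests on a lemma in the spirit of the theorem of Slaman and Solovay \cite{SS} that such oracles do not help in inductive inference.

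\begin{lemma}\label{lem_generic}
Let $Z\leq_T\emptyset'$ be $1$-generic, and let $(A_n)$ be a $Z$-computable sequence of computable sets. Then all $A_n$ occur in one computable sequence.
\end{lemma}
\begin{proof}
Let $A_n(x)=\Phi^Z(n,x)$ for a $\{0,1\}$-valued functional $\Phi$. Let $(\sigma_s)$ be a computable sequence of strings, $|\sigma_s|=s$, converging to $Z$. Put $B_n(x)=\Phi^{\sigma_s}(n,x)$ for the least $s\geq x$ such that this computation halts within $s$ steps. Such an $s$ exists, so $(B_n)$ is a computable sequence.

Fix $n$. Since $A_n$ is computable, the set
\[
W=\{\tau\mid(\exists x)\,\Phi^\tau(n,x)\downarrow\,\neq A_n(x)\}
\]
is c.e. It contains no initial segment of $Z$. So some initial segment $\tau$ of $Z$ has no extension in $W$. For large $x$ all $\sigma_s$ with $s\geq x$ extend $\tau$, and then $B_n(x)=A_n(x)$. Hence the finite variants of the sets $B_n$ form the required sequence.
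\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_generic}]
Every type realised in the field is computable in both $Z_0$ and $Z_1$, so it is computable. The set $Z_0$ lists these types. By Lemma~\ref{lem_generic} they all occur in one computable sequence. Since $Z_0$ is low, Corollary~\ref{cor_low} applies.
\end{proof}

\begin{corollary}\label{cor_sw}
A real closed field with a copy in every nonzero $\Delta^0_2$ degree has a computable copy. In particular the Slaman--Wehner spectrum $\{\mathbf d\mid\mathbf d>\mathbf 0\}$ is not realised by a real closed field, and real closed fields are not complete for degree spectra.
\end{corollary}

\section{When the Field is not Real Closed}\label{ordered}

\begin{theorem}\label{th_ordered}
\begin{enumerate}
\item The spectrum of every graph is the spectrum of an ordered field.
\item For every countably infinite family $S$ of sets, $\{\deg X\mid X\mbox{ lists }S\}$ is the spectrum of an archimedean ordered field.
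\end{enumerate}
\end{theorem}

We use the Ershov--Madison theorem \cite{Madison,EG}: an $X$-computable ordered field embeds $X$-computably into an $X$-computable copy of its real closure. Following an idea of \cite{MS}, we make the generators recognisable by means of a Fermat curve.

\begin{lemma}\label{lem_fermat}
Let an ordered field $F$ be the union of a chain $\Q=F_0\subseteq F_1\subseteq\cdots$. Suppose that each $F_{i+1}$ is either the function field of a smooth conic over $F_i$, or has the form $F_i(t,s)$ with $t$ transcendental over $F_i$, $0<t<\frac12$ and $t^5+s^5=1$. Then the elements $t$ adjoined in this way are the only $x\in F$ such that $0<x<\frac12$ and $1-x^5$ is a fifth power.
\end{lemma}
\begin{proof}
Let $x^5+y^5=1$ and $0<x<\frac12$. By Fermat's theorem for exponent $5$ the point $(x,y)$ is not rational. So for some $i$ it is defined over $F_{i+1}$ but not over $F_i$. As $F_i$ is algebraically closed in $F_{i+1}$, the point gives a nonconstant $F_i$-morphism from the curve of this step to the Fermat quintic, which has genus $6$. By the Riemann--Hurwitz formula the curve is not a conic and the morphism is an automorphism.

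In characteristic $0$, the automorphisms of $X^5+Y^5+Z^5=0$ permute the coordinates and multiply them by fifth roots of unity \cite{Tzermias}. Over an ordered field only the permutations remain. So $x$ is one of $t$, $s$, $1/t$, $1/s$, $-t/s$, $-s/t$. Since $\frac12<s<1$, we get $x=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_ordered}]
(1) Take variables $t_u$, $u\in\Q$, in the order of $\Q$, followed by variables $x_{uv}$, $u<v$, in lexicographic order. Order the field of rational functions over $\Q$ in these variables so that each variable is positive and infinitesimal with respect to the field of the preceding ones. Let $M$ be its computable real closure.

Given a graph $G$, take $c:\Q\to G$ such that every vertex has a dense preimage. For $u<v$ let $\kappa(u,v)$ be $1$, $2$ or $3$ according as $c(u)$ and $c(v)$ are equal, adjacent or neither. Define positive elements $s_u,w_{uv}\in M$ by
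\[
t_u^5+s_u^5=1,\qquad (t_u+\kappa(u,v))\,x_{uv}^2+t_v\,w_{uv}^2=1,
\]
and let $F=\Q(t_u,s_u,x_{uv},w_{uv}\mid u<v)$. As in Proposition~\ref{prop_field}, the isomorphism type of $F$ does not depend on $c$. If $X$ computes a copy of $G$, then $\kappa$ is $X$-computable for a suitable $c$. Then $F$ is an $X$-c.e. subfield of $M$ and has an $X$-computable copy.

For the converse we claim that, for $u<v$ and $k\in\{1,2,3\}$,
\begin{equation}\label{eq_conic}
(t_u+k)\,x^2+t_v\,w^2=1\mbox{ is solvable in }F\ \leftrightarrow\ k=\kappa(u,v).
\end{equation}
Suppose that there is a solution with $k\neq\kappa(u,v)$. For some finite $U\ni u,v$ it lies in the field obtained from $K=\Q(t_a,s_a\mid a\in U)$ by adjoining successively the pairs $x_{ab},w_{ab}$ with $a<b$ in $U$. This field splits the quaternion algebra $(t_u+k,t_v)$ over $K$. By the theorem of Witt and Amitsur, the Brauer classes split by the function field of the conic $fx^2+hw^2=1$ form the subgroup generated by $(f,h)$, see \cite[Theorem 5.4.1]{GS}. Applying this at each step, we see that the class of $(t_u+k,t_v)$ over $K$ is a sum of some of the classes $(t_a+\kappa(a,b),t_b)$.

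Let $K'=\Q(t_a,s_a\mid a\in U\setminus\{v\})$. Consider the place $t_v=0$, $s_v=1$ of $K$ over $K'$. It has uniformiser $t_v$ and residue field $K'$. Its residue homomorphism sends $(f,h)$, where $f$ is a unit, to the square class of $\bar f^{\,{\rm ord}\,h}$, see \cite[Chapter 7]{GS}. The first entries of our algebras are units, and so are the $t_b$ with $b\neq v$. Hence
\[
(t_u+k)\prod_{a\in J}(t_a+\kappa(a,v))
\]
is a square in $K'$ for some $J\subseteq\{a\in U\mid a<v\}$. Now view $K'$ as a function field in the variable $t_u$, and take a place over $t_u=-k$. It is unramified since $1+k^5\neq0$. There the first factor has a simple zero and the other factors are units. This contradiction proves \eqref{eq_conic}.

In an $X$-computable copy of $F$, Lemma~\ref{lem_fermat} lets $X$ enumerate the elements $t_u$. We have $u<v$ exactly when $t_v<t_u$, and by \eqref{eq_conic} a search finds $\kappa(u,v)$. This gives a numbering of $G$ in which equality and adjacency are $X$-computable.

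\smallskip
(2) Let $F=\Q(r_A,(1-r_A^5)^{1/5}\mid A\in S)\subseteq\R$. If $X$ lists $S$, it does so without repetitions, by taking each set once it is seen to differ from all its predecessors. By Lemma~\ref{lem_cantor}, $X$ then computes a copy of the ordered field $\Q(r_A\mid A\in S)$, and $F$ is $X$-c.e. in its real closure. Conversely, in an $X$-computable copy of $F$, Lemma~\ref{lem_fermat} lets $X$ enumerate the elements $r_A$, $A\in S$. Applying $\delta$ to them, $X$ lists $S$.
\end{proof}

\begin{corollary}
There is an archimedean ordered field whose spectrum is the class of nonzero degrees.
\end{corollary}
\begin{proof}
By examples of Goncharov and Nurtazin and of Millar, see \cite{Hirschfeldt}, there is a computable binary tree without dead ends whose paths are all computable and whose isolated paths cannot be listed computably. In particular it has infinitely many isolated paths. Hirschfeldt \cite{Hirschfeldt} proved that every noncomputable set lists the isolated paths of such a tree. Apply Theorem~\ref{th_ordered}(2) to this family.
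\end{proof}

By Corollary~\ref{cor_sw} and the Ershov--Madison theorem, the real closure of every ordered field with this spectrum has a computable copy.

\bigskip
\begin{thebibliography}{99}

\bibitem{Ax}
Ax J., On Schanuel's conjectures, Ann. of Math. 93, 1971, pp. 252--268.

\bibitem{Calvert}
Calvert W., The isomorphism problem for classes of computable fields, Arch. Math. Logic 43, 2004, pp. 327--336.

\bibitem{SJI}
Calvert W., Frolov A., Harizanov V., Knight J., McCoy C., Soskova A. and Vatev S., Strong jump inversion, J. Logic Comput. 28, 2018, pp. 1499--1522.

\bibitem{CHT}
Crittenden G. and Harrison-Trainor M., On the Borel completeness of torsion-free abelian groups and a Slaman-Wehner degree spectrum, arXiv:2610.05451, 2026.

\bibitem{DGM}
Downey R., Greenberg N. and Miller J.S., Generic Muchnik reducibility and presentations of fields, Israel J. Math. 216, 2016, pp. 371--387.

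\bibitem{vdD}
van den Dries L., Algebraic theories with definable Skolem functions, J. Symb. Logic 49, 1984, pp. 625--629.

\bibitem{EG}
Ershov Yu.L. and Goncharov S.S., \emph{Constructive Models}, Consultants Bureau, New York, 2000.

\bibitem{GS}
Gille P. and Szamuely T., \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem{Hirschfeldt}
Hirschfeldt D.R., Computable trees, prime models, and relative decidability, Proc. Amer. Math. Soc. 134, 2006, pp. 1495--1498.

\bibitem{HKSS}
Hirschfeldt D.R., Khoussainov B., Shore R.A. and Slinko A.M., Degree spectra and computable dimensions in algebraic structures, Ann. Pure Appl. Logic 115, 2002, pp. 71--113.

\bibitem{Jockusch}
Jockusch C.G., Degrees of generic sets, in: \emph{Recursion Theory: its Generalisations and Applications}, Cambridge University Press, 1980, pp. 110--139.

\bibitem{Knight}
Knight J.F., Degrees coded in jumps of orderings, J. Symb. Logic 51, 1986, pp. 1034--1042.

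\bibitem{KKspec}
Korovina M.V. and Kudinov O.V., Spectrum of the field of computable real numbers, Algebra and Logic 55, 2017, pp. 485--500.

\bibitem{KK}
Korovina M.V. and Kudinov O.V., On the computability of ordered fields, arXiv:2007.14801, 2020; revised version in Sib. \`Elektron. Mat. Izv. 20, 2023, pp. 1341--1360.

\bibitem{Kuhlmann}
Kuhlmann S., \emph{Ordered Exponential Fields}, Fields Institute Monographs 12, Amer. Math. Soc., 2000.

\bibitem{Madison}
Madison E.W., A note on computable real fields, J. Symb. Logic 35, 1970, pp. 239--241.

\bibitem{MM}
Marker D. and Miller R., Turing degree spectra of differentially closed fields, J. Symb. Logic 82, 2017, pp. 1--25.

\bibitem{Miller01}
Miller R., The $\Delta^0_2$-spectrum of a linear order, J. Symb. Logic 66, 2001, pp. 470--486.

\bibitem{MO}
Miller R. and Ocasio Gonz\'alez V., Degree spectra of real closed fields, Arch. Math. Logic 58, 2019, pp. 387--411.

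\bibitem{MPSS}
Miller R., Poonen B., Schoutens H. and Shlapentokh A., A computable functor from graphs to fields, J. Symb. Logic 83, 2018, pp. 326--348.

\bibitem{MS}
Miller R. and Schoutens H., Computably categorical fields via Fermat's Last Theorem, Computability 2, 2013, pp. 51--65.

\bibitem{Ocasio}
Ocasio Gonz\'alez V.A., \emph{Computability in the Class of Real Closed Fields}, Ph.D. thesis, University of Notre Dame, 2014.

\bibitem{Slaman}
Slaman T.A., Relative to any nonrecursive set, Proc. Amer. Math. Soc. 126, 1998, pp. 2117--2122.

\bibitem{SS}
Slaman T.A. and Solovay R., When oracles do not help, in: \emph{Proc. Fourth Annual Workshop on Computational Learning Theory}, Morgan Kaufmann, 1991, pp. 379--383.

\bibitem{Soare}
Soare R.I., \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Tzermias}
Tzermias P., The group of automorphisms of the Fermat curve, J. Number Theory 53, 1995, pp. 173--178.

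\bibitem{Wehner}
Wehner S., Enumerations, countable structures and Turing degrees, Proc. Amer. Math. Soc. 126, 1998, pp. 2131--2139.

\end{thebibliography}
\end{document}
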